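\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{The rigid string in Minkowski space. Exact solution on a light-cone lattice via the Weierstrass representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The integral over time-like surfaces in $\R^{3,1}$ weighted by the Willmore functional is defined on a light-cone lattice, with exact conformal invariance. It is solved for every value of the rigidity, including the imaginary values of the real-time path integral. The Weierstrass potentials turn out to be independent, and the weights obey the Yang--Baxter equation with the rigidity as spectral parameter. The partition function and the two-point function are found in closed form. For real rigidity the scaling limits are determined. The persistence length is linear in the rigidity, a string of $n$ links has size $n^{1/4}$, and no area law is generated.
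\end{abstract}

\section{Introduction}

The Willmore functional $W=\int \vec H^2\,[dS]$ leads to two kinds of problems. In geometry one looks for its least values, and for tori this has now been settled in every codimension [1,2]. In physics $W$ is the bending energy of a membrane and the action of the rigid string of Polyakov and Kleinert [3,4], and one has to integrate $\exp(-\kappa W/2)$ over all surfaces. The questions there are whether the rigidity $\kappa$ keeps the surface flat, up to what scale it does so, and whether fluctuations generate a tension.

The second problem is much less understood. The functional is not quadratic in the coordinates, and what is known comes mainly from perturbation theory [3-5], from expansions in the inverse dimension, and from inequalities and simulations for triangulated surfaces [6]. We know of no exact solution in a space of finite dimension.

The generalized Weierstrass representation [7] suggests a way to proceed, since it turns $W$ into the squared $L^2$ norm of the potential of a Dirac equation. Konopelchenko and Landolfi named the string integral as a motivation for extending it to four-dimensional spaces [8], and they used the representation for a one-loop computation in [9]. To go further one must know the measure on surfaces in terms of the potential.

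In this paper we compute that measure for time-like surfaces in $\R^{3,1}$, regularized as nets with null edges, and then solve the model. The results are as follows.
\begin{enumerate}
\item[\emph{1)}] The action and the measure are conformally invariant on the lattice. The integral converges absolutely for $\operatorname{Re}\kappa>-1$, and the potentials on different faces are independent (theorems 3.1, 3.2).
\item[\emph{2)}] The weights satisfy the Yang--Baxter equation with spectral parameter $\kappa+1$ (theorem 4.1).
\item[\emph{3)}] The mean square separation of the ends of the string is a hypergeometric polynomial. It grows like $\sqrt{(\kappa+1)n}$, and for $\kappa\ge0$ the rescaled surface tends to an explicit Gaussian field (theorems 5.1, 6.1).
\item[\emph{4)}] With two sides of an $n\times n$ net held fixed and $\kappa/n\to\rho\in[0,\infty]$, the surface has a deterministic limit. This limit is a classical string for $\rho=\infty$ and collapses onto a curve for $\rho=0$ (theorem 7.1).
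\item[\emph{5)}] At fixed $\kappa\ge0$ all macroscopic shapes have the same free energy per face (theorem 8.1).
\end{enumerate}

These statements concern the lattice integral (3.1). It contains no Nambu--Goto term and no ghost determinant. The Euclidean integral, in which the rigidity is predicted to run logarithmically [3-5], is not solved here, and our method does not apply to it.

Several ingredients have appeared before. The discrete Weierstrass formulae of section 2 are due to Zakharov [10]. A conformally invariant Willmore energy for Euclidean triangulations was introduced by Bobenko [11]. The counting of conformal weights in section 3 is that of Zamolodchikov's fishnet diagrams [12]. Solutions of the Yang--Baxter equation for massless particles are known in the theory of scattering amplitudes [13]. Each null coordinate of our surface evolves like the energy exchange model of Kipnis, Marchioro and Presutti [14]. The exponent $1/4$ and the telegraph equation occur for other stochastic lattice models in [15,16]. What we add is the observation that the conformally invariant surface integral has this structure exactly, and the solution that follows from it.

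The plan of the paper is the following. Section 2 recalls the Weierstrass formulae. The integral is defined and factorized in section 3, and its integrability is shown in section 4. Correlation functions are computed in section 5 and their scaling limit is found in section 6. Surfaces with a fixed boundary are treated in sections 7 and 8. The appendix contains a variance estimate.

\section{Weierstrass formulae for time-like surfaces and null nets}

We identify points of $\R^{3,1}$ with Hermitian matrices,
\[
X=\begin{pmatrix}X^4+X^3& X^1+iX^2\\ X^1-iX^2& X^4-X^3\end{pmatrix},\qquad \langle X,X\rangle=-\det X .
\]
Future causal vectors are the matrices $X\ge0$. Future null vectors are the matrices $\varphi\varphi^*$, where the spinor $\varphi\in\C^2$ is determined up to a phase. In this notation the representation of a time-like surface in null coordinates ([8], theorem 5.1) reads
\begin{equation}
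dX=\varphi\varphi^*\,d\xi+\psi\psi^*\,d\eta,\qquad \psi_\xi=p\varphi,\quad \varphi_\eta=\overline p\psi,\qquad W=2\int|p|^2\,d\xi\,d\eta .
\end{equation}

A \emph{null net} is a map $X(i,j)$, $0\le i\le M$, $0\le j\le N$, whose increments in $i$ and in $j$ are future null vectors. For a face with lower left vertex $(i,j)$ we write $X$, $X_1$, $X_2$, $X_{12}$ for the values at $(i,j)$, $(i+1,j)$, $(i,j+1)$, $(i+1,j+1)$. We denote the spinors on its bottom, right, left and top edges by $\varphi$, $\psi_1$, $\psi$, $\varphi_2$, so that
\begin{equation}
X_{12}-X=\varphi\varphi^*+\psi_1\psi_1^*=\psi\psi^*+\varphi_2\varphi_2^* .
\end{equation}
The squared lengths of the two diagonals are
\[
s=\det(X_{12}-X)=|\det(\varphi,\psi_1)|^2,\qquad \tau=-\det(X_1-X_2)=|\det(\varphi,\psi)|^2 .
\]
The net is called \emph{regular} if $s,\tau>0$ on every face.

For a regular face, (2.2) says that the invertible matrices $(\varphi,\psi_1)$ and $(\psi,\varphi_2)$ differ by a unitary factor on the right. Hence there is a unique choice of the phases of $\psi$ and $\varphi_2$, and a unique $u$ with $|u|<1$, such that
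\begin{equation}
\begin{pmatrix}\psi\\ \varphi_2\end{pmatrix}=g(u)\begin{pmatrix}\varphi\\ \psi_1\end{pmatrix},\qquad
g(u)=\begin{pmatrix}-u& c\\ c&\overline u\end{pmatrix},\qquad c=\sqrt{1-|u|^2}.
\end{equation}
Conversely, (2.3) implies (2.2) for any $|u|\le1$ and any $\varphi,\psi_1$. It also gives $\tau=c^2s$.

Let $\gamma_0$ be the lattice path $(0,0)\to(M,0)\to(M,N)$. Starting from spinors on $\gamma_0$ one can apply (2.3) face after face, beginning at the corner $(M,0)$. The net so obtained is regular unless one of the quantities $s$ vanishes. These are real-analytic functions of the variables $u$, and when all $u$ are zero the spinors are merely translated across the faces. Thus we have the following form of the representation of [10].

\begin{theorem}
Fix $X(0,0)$ and spinors on $\gamma_0$ such that no horizontal edge is parallel to a vertical one. The formulae (2.3) identify the regular null nets with these data with an open subset of full measure in the polydisc $\{|u_f|<1\}$, where $f$ runs over the $MN$ faces.
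\end{theorem}

With $p=u/c$ the relations (2.3) become the discrete Dirac equation
\begin{equation}
\psi_1=\sqrt{1+|p|^2}\,\psi+p\varphi,\qquad \varphi_2=\sqrt{1+|p|^2}\,\varphi+\overline p\psi .
\end{equation}
We define the Willmore functional of a regular net by
\begin{equation}
W=2\sum_f\log\frac{s_f}{\tau_f}=2\sum_f\log(1+|p_f|^2)=-2\sum_f\log(1-|u_f|^2).
\end{equation}
It is nonnegative, and it vanishes exactly when all faces are parallelograms. For $p_f=\varepsilon\,p(\varepsilon i,\varepsilon j)$ the system (2.4) is a first order difference scheme for the Dirac equation in (2.1), and (2.5) tends to the functional in (2.1) as $\varepsilon\to0$.

\section{The integral over null nets}

In the conformal gauge one integrates over the maps $X(\xi,\eta)$ subject to $\langle X_\xi,X_\xi\rangle=\langle X_\eta,X_\eta\rangle=0$. The literal lattice version of this prescription is the measure
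\begin{equation}
d\mu_\kappa=e^{-\kappa W/2}\prod_{\text{edges}}\delta_+(\det\Delta X)\prod_{a\ne(0,0)}d^4X(a)
\end{equation}
on regular nets with $X(0,0)$ fixed. Here $\Delta X$ is the increment along an edge, and $\delta_+$ is the delta function restricted to future vectors. Real $\kappa$ gives a statistical ensemble, and imaginary $\kappa$ gives the real-time path integral.

\begin{theorem}
Under a conformal transformation of $\R^{3,1}$ close to the identity, acting on a bounded set of nets, the functional (2.5) changes by a function of the four corners only. The density (3.1) changes by a factor which depends only on the boundary vertices.
\end{theorem}

This is clear for Poincar\'e transformations. For a special conformal transformation $X'=X(1+CX)^{-1}$, $C=C^*$, one has
\[
X'-Y'=(1+YC)^{-1}(X-Y)(1+CX)^{-1}.
\]
So, with $\Omega(X)=\det(1+CX)>0$,
\begin{equation}
\det(X'-Y')=\frac{\det(X-Y)}{\Omega(X)\Omega(Y)},\qquad d^4X'=\Omega(X)^{-4}\,d^4X .
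\end{equation}
Dilations satisfy (3.2) with constant $\Omega$. The ratio $s/\tau$ is multiplied by $\Omega(X_1)\Omega(X_2)/(\Omega(X)\Omega(X_{12}))$, and the product of these factors over all faces telescopes to the corners. Each delta function gives a factor $\Omega$ to each end of its edge. At an interior vertex four such factors cancel the Jacobian, which proves the theorem.

We now pass to the Weierstrass variables. Every vertex outside $\gamma_0$ is the vertex $X_2$ of exactly one face, and every edge outside $\gamma_0$ is the left or the top edge of exactly one face. So (3.1) is the product of the measure on $\gamma_0$ and of the measures
\begin{equation}
(\tau/s)^{\kappa}\,\delta_+\big(\det(X_2-X)\big)\,\delta_+\big(\det(X_{12}-X_2)\big)\,d^4X_2 ,
\end{equation}
taken in the order in which the faces were built in section 2. The two constraints in (3.3) are transversal because $X_{12}-X$ is time-like. This also gives the precise meaning of the product in (3.1).

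The measure (3.3) is invariant under Lorentz transformations and dilations. So we may assume that $\varphi,\psi_1$ is, up to a common phase, the standard basis of $\C^2$. Then $X_{12}-X$ is the unit vector of the time axis. The vector $X_2-X=(\vec k,|\vec k|)$ is distributed by the two delta functions as $\delta(1-2|\vec k|)\,d^3k/(2|\vec k|)$. This is the uniform measure of mass $\pi/2$ on the sphere $|\vec k|=1/2$. On the other hand $\psi=(-u,c)$, so $|u|^2-1/2$ is the height on this sphere and $\arg(-u)$ is the longitude. Therefore (3.3) equals $\frac12(1-|u|^2)^\kappa d^2u$, whatever the rest of the net may be. We have proved

\begin{theorem}
In the Weierstrass variables
\begin{equation}
d\mu_\kappa=\prod_{k=1}^{M+N}\delta_+(\det E_k)\,d^4E_k\ \prod_f\tfrac12(1-|u_f|^2)^\kappa\,d^2u_f ,
\end{equation}
where $E_k$ are the edges of $\gamma_0$. For $\operatorname{Re}\kappa>-1$ the integral with $\gamma_0$ held fixed converges absolutely and equals
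\begin{equation}
Z_0=\left(\frac{\pi}{2(\kappa+1)}\right)^{MN}.
\end{equation}
After normalization the $u_f$ are independent of each other and of $\gamma_0$, with the law $\nu_\kappa=\frac{\kappa+1}{\pi}(1-|u|^2)^\kappa\,d^2u$.
\end{theorem}

For complex $\kappa$ the law $\nu_\kappa$ is a complex measure of mass one, and $\E$ denotes the corresponding integral. In all cases
\begin{equation}
\E\,cu=0,\qquad \E|u|^2=q,\qquad\text{where}\quad q=\frac1{\kappa+2},\quad r=1-2q=\frac{\kappa}{\kappa+2}.
\end{equation}
The formulae (2.3) extend the normalized measure by continuity to arbitrary spinors on $\gamma_0$. The law of the net does not depend on their phases.

A matrix form of the construction will be useful. By a \emph{path} we mean a monotone lattice path from $(0,0)$ to $(M,N)$. Let $\chi_1,\dots,\chi_{M+N}$ be the spinors along $\gamma_0$. Any path $\gamma$ is reached from $\gamma_0$ by flipping faces, and each flip applies $g(u_f)$ to two adjacent spinors. So the spinors along $\gamma$ are $U\chi$, where $U=U_\gamma$ is a unitary matrix of order $M+N$ built from the $u_f$ only. For a vertex $a=(i,j)$ put $t(a)=i+j$ and $\sigma(a)=i-j$. If $\gamma$ passes through $a$, then
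\begin{equation}
X(a)-X(0,0)=\sum_{l,m}\Pi_a(l,m)\,\chi_l\chi_m^*,\qquad \Pi_a(l,m)=\sum_{k\le t(a)}U_{kl}\overline{U_{km}} .
\end{equation}
The matrix $\Pi_a$ is an orthogonal projection of rank $t(a)$. It does not depend on the choice of $\gamma$, since a flip which leaves $a$ on the path does not mix the first $t(a)$ spinors with the others.

Finally, $u_f$ is independent of the vertices $X$, $X_1$, $X_{12}$ of its face. Averaging $X_2=X+\psi\psi^*$ with the help of (3.6), one finds that $m=\E X$ obeys the linear equation
\begin{equation}
m_2=(1-q)(m+m_{12})-r\,m_1 .
\end{equation}
The same computation gives (3.8) for $m(a)=\E\,\Pi_a$.

\section{Integrability}

Consider a chain of null edges. For $\lambda>0$ let $R_k(\lambda)$ be the operation which replaces the vertex between the edges $k$ and $k+1$ by a new one, drawn from the normalized weight (3.3) with $\kappa=\lambda-1$. The integral (3.1) is a product of such operations.

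\begin{theorem}
On chains of three edges,
\begin{equation}
R_1(\lambda)\,R_2(\lambda+\mu)\,R_1(\mu)=R_2(\mu)\,R_1(\lambda+\mu)\,R_2(\lambda).
\end{equation}
\end{theorem}

In other words, the two ways of filling a null hexagon by three faces give the same integral. The proof follows the idea of Gindikin and Karpelevich [17]. Let $g_k$ be the matrix $g$ acting at the places $k,k+1$. Performed from left to right, the two sides of (4.1) multiply the spinors by
\[
U=g_1(u_3)g_2(u_2)g_1(u_1)\qquad\text{and}\qquad U'=g_2(u_3)g_1(u_2)g_2(u_1).
\]
The phases of the rows do not affect the edges, so we regard these matrices as complete flags in $\C^3$.

Suppose first that $\lambda=\mu=1$. The last row of $U$ is $(c_2c_1,\,c_2\overline u_1,\,\overline u_2)$. Here $|u_1|^2$ is uniform, $|u_2|^2$ has the density $2(1-|u_2|^2)$, and the arguments are uniform. So this row is a uniform point of $\C P^2$. Given $u_1$ and $u_2$, the first row is a uniform line in its orthogonal complement. Hence $U$ is a uniform flag. The same holds for $U'$, whose first row is $(-u_2,\,-c_2u_1,\,c_2c_1)$.

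For general $\lambda$ and $\mu$ the law of $U$ acquires, up to a constant, the density
\[
c_1^{2(\lambda-1)}c_2^{2(\lambda+\mu-2)}c_3^{2(\mu-1)}=|U_{31}|^{2(\lambda-1)}\,|U_{13}|^{2(\mu-1)},
\]
because $U_{31}=c_1c_2$ and $U_{13}=c_2c_3$. For $U'$ the exponents of $c_1$ and $c_3$ are interchanged, while $U'_{31}=c_2c_3$ and $U'_{13}=c_1c_2$. So the two densities coincide, and (4.1) follows.

\section{Explicit correlation functions}

We now integrate over $\gamma_0$ too. The model has no scale, so one has to be introduced through the boundary. We use the weight $\exp[-\tr\Theta^{-1}(X(M,N)-X(0,0))]$ with a fixed matrix $\Theta>0$. It controls the extension of the surface in time and leaves the spatial ends of the string free. We call this the \emph{free ensemble}.

The weight factorizes over the edges $E_k$. For $\Theta=1$ the measure $e^{-\tr E}\delta_+(\det E)\,d^4E=e^{-2|\vec k|}d^3k/(2|\vec k|)$ has mass $\pi/2$, and after normalization it is the law of $\chi\chi^*$ for a standard complex Gaussian spinor $\chi$. The general case follows by the substitution $E\to\Theta^{1/2}E\,\Theta^{1/2}$. So the partition function is
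\begin{equation}
Z=\left(\frac{\pi\det\Theta}{2}\right)^{M+N}\left(\frac{\pi}{2(\kappa+1)}\right)^{MN},
\end{equation}
and the $\chi_k$ in (3.7) may be taken to be independent Gaussian spinors with covariance $\Theta$.

For two vertices put $Y=X(a)-X(b)$, $t=t(a)-t(b)$ and
\[
V_{ab}=\tr(\Pi_a-\Pi_b)^2 .
\]
Wick's formula applied to (3.7) gives, for Hermitian $A$ and $A'$,
\begin{equation}
\begin{gathered}
\E Y=t\,\Theta,\qquad \operatorname{Cov}(\tr AY,\tr A'Y)=\E V_{ab}\;\tr(A\Theta A'\Theta),\\
\E\langle Y,Y\rangle=(\E V_{ab}-t^2)\det\Theta .
\end{gathered}
\end{equation}
If $a$ and $b$ lie on a common path, then $\pm(\Pi_a-\Pi_b)$ is a projection and $V_{ab}=|t|$. Otherwise they are the lower right and upper left corners of a rectangle. Take a path along the bottom and right sides of this rectangle and conjugate by its unitary matrix. One sees that $V_{ab}$ depends only on the $u_f$ inside the rectangle. So it is enough to compute
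\[
v(M,N)=\E V_{ab}\qquad\text{for}\quad a=(M,0),\quad b=(0,N).
\]

\begin{theorem}
Let $\operatorname{Re}\kappa>-1$. The two-point function of the free ensemble is given by (5.2), where
\begin{equation}
\sum_{M,N\ge0}v(M,N)z^Mw^N=\frac{h(z)+h(w)}{\kappa+2-(\kappa+1)(z+w)+\kappa zw}
\end{equation}
and $h(z)=z\,(\kappa+2-(\kappa+1)z)(1-z)^{-2}$. The mean square separation of the ends $Y=X(n,0)-X(0,n)$ is $\E\langle Y,Y\rangle=v(n,n)\det\Theta$, with
\begin{equation}
v(n,n)=(1+r)\,n\;{}_2F_1\!\left(1-n,\tfrac12;\,2;\,1-r^2\right).
\end{equation}
As $n\to\infty$,
\begin{align}
v(n,n)&\sim2\sqrt{(\kappa+1)n/\pi}&&\text{if $\kappa$ is fixed},\\
v(n,n)/n&\to2\;{}_1F_1\!\left(\tfrac12;\,2;\,-4/\rho\right)&&\text{if $\kappa/n\to\rho\in\C\setminus\{0\}$}.
\end{align}
\end{theorem}

Indeed, $V_{ab}=t(a)+t(b)-2\tr\Pi_a\Pi_b$, and $\Pi_a$ is not random for $a=(M,0)$. Constants and the function $t(b)$ satisfy (3.8), so $\E V_{ab}$ satisfies it as a function of $b$. This means that
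\begin{equation}
v(M,N)=(1-q)\,[\,v(M-1,N)+v(M,N-1)\,]-r\,v(M-1,N-1),
\end{equation}
with $v(M,0)=M$ and $v(0,N)=N$. Summation gives (5.3).

By (5.7) the function $v$ is a polynomial in $q$, so in proving (5.4) we may take $0<q<1$. Let $S_l$ be the persistent random walk [18]. Its steps are $\pm1$, the first step is symmetric, and each later step reverses the preceding one with probability $q$. The transfer matrix for $\phi_l(k)=\E e^{ikS_l}$ has trace $(1+r)\cos k$ and determinant $r$. Hence
\begin{equation}
\phi_l=(1+r)\cos k\;\phi_{l-1}-r\phi_{l-2},\qquad \phi_0=1,\quad\phi_1=\cos k .
\end{equation}
It follows that $\E|M-N+S_{M+N}|$ satisfies (5.7). It has the right boundary values because $|S_l|\le l$ and $\E S_l=0$. So for any two vertices, on a common path or not,
\begin{equation}
\E V_{ab}=\E\left|\,t(a)-t(b)+S_{|\sigma(a)-\sigma(b)|}\,\right| .
\end{equation}
By (5.8) one has $\sum\phi_lw^l=(1-rw\cos k)/D$, where $D=1-(1+r)w\cos k+rw^2$. For integer $S$ one also has $|S|=\frac1{2\pi}\int_0^{2\pi}\frac{1-\cos kS}{1-\cos k}\,dk$. Together these give
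\[
\sum_l\E|S_l|\,w^l=\frac{w(1+rw)}{1-w}\cdot\frac1{2\pi}\int_0^{2\pi}\frac{dk}{D}=\frac{w(1+rw)}{(1-w)\sqrt{(1-w^2)(1-r^2w^2)}} .
\]
The even part of this series, with $z=w^2$, is
\begin{equation}
\sum_nv(n,n)z^n=\frac{(1+r)z}{(1-z)^{3/2}(1-r^2z)^{1/2}} .
\end{equation}
Writing $1-r^2z=(1-z)+(1-r^2)z$ and expanding, we get
\[
v(n,n)=(1+r)\sum_{j\ge0}\binom{-1/2}{j}\binom{n}{j+1}(1-r^2)^j ,
\]
which is (5.4).

The condition $\operatorname{Re}\kappa>-1$ means $|r|<1$. The coefficients of $(1-z)^{-3/2}$ behave like $2\sqrt{n/\pi}$, and the remaining factor in (5.10) is analytic beyond the unit circle and equals $\sqrt{\kappa+1}$ at $z=1$. This proves (5.5). If $\kappa/n\to\rho$, then $r\to1$ and $n(1-r^2)\to4/\rho$, and (5.6) follows from the last sum by dominated convergence.

So the size of the string is of order $n^{1/2}$ for $n\ll\kappa$, as for a classical string with random initial data. It is of order $((\kappa+1)n)^{1/4}$ for $n\gg\kappa$. The crossover occurs at a scale proportional to $\kappa$.

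\section{The scaling limit at fixed rigidity}

From now on $\kappa\ge0$. Let $\mathcal N$ be a standard normal variable, and put
\[
\mathcal V(t,\sigma)=\E\left|\,t+\sqrt{(\kappa+1)|\sigma|}\;\mathcal N\,\right| .
\]
Fix finitely many points $z_\alpha=(t_\alpha,\sigma_\alpha)\in\R^2$. For each large $L$ take any rectangle and vertices $a_0$, $a_\alpha$ in it such that
\[
L^{-1/2}\,[\,t(a_\alpha)-t(a_0)\,]\to t_\alpha,\qquad L^{-1}\,[\,\sigma(a_\alpha)-\sigma(a_0)\,]\to\sigma_\alpha .
\]

\begin{theorem}
In the free ensemble the vectors
\[
L^{-1/4}\left[X(a_\alpha)-X(a_0)-(t(a_\alpha)-t(a_0))\,\Theta\right]
\]
converge jointly in law to centered Gaussian vectors $F_\alpha$ with
\begin{equation}
\E\,[\tr AF_\alpha\,\tr A'F_\beta]=\tfrac12\left[\mathcal V(z_\alpha)+\mathcal V(z_\beta)-\mathcal V(z_\alpha-z_\beta)\right]\tr(A\Theta A'\Theta).
\end{equation}
\end{theorem}

The limit is a Brownian motion in $t$ and a fractional Brownian motion of index $1/4$ along the string. The rigidity only rescales $\sigma$, so no value of it gives a flat phase.

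For the proof note that the steps of $S_l$ form a stationary two-state Markov chain with correlations $r^{|k|}$. So $\E S_l^2\le(\kappa+1)l$, and $S_l/\sqrt l$ is asymptotically normal with variance $(1+r)/(1-r)=\kappa+1$. By (5.9), for each pair of our vertices $L^{-1/2}\E V_{ab}$ tends to the corresponding value of $\mathcal V$. Corollary A.1 gives $\Var V_{ab}\le64\,\E V_{ab}$. Hence $L^{-1/2}V_{ab}$ tends to the same value in probability.

Now condition on all the $u_f$ and write $\chi_k=\Theta^{1/2}\zeta_k$. By (3.7) the sum $\sum_\alpha\tr A_\alpha(X(a_\alpha)-X(a_0))$ is a Hermitian form in the standard complex Gaussian vector $\zeta$. Its matrix is
\[
Q=\sum_\alpha(\Pi_{a_\alpha}-\Pi_{a_0})^T\otimes\Theta^{1/2}A_\alpha\Theta^{1/2}.
\]
The trace of $Q$ is not random and gives the centering in the theorem. The centered form equals $\sum\lambda_j(e_j-1)$, where $\lambda_j$ are the eigenvalues of $Q$ and $e_j$ are independent exponential variables. The $\lambda_j$ are bounded uniformly in $L$, and
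\[
\sum_j\lambda_j^2=\sum_{\alpha,\beta}\tfrac12\left(V_{a_\alpha a_0}+V_{a_\beta a_0}-V_{a_\alpha a_\beta}\right)\tr(A_\alpha\Theta A_\beta\Theta).
\]
So $L^{-1/2}\sum\lambda_j^2$ tends in probability to the variance prescribed by (6.1). By Lyapunov's theorem the conditional characteristic functions converge in probability to the Gaussian one. Taking expectations completes the proof.

\section{Continuum limits with a fixed boundary}

Let $M=N=n$ and hold $\gamma_0$ fixed. Assume that its edges satisfy $\tr E_k\le K/n$, and that its $k$-th vertex is $\Gamma(k/n)+o(1)$ uniformly in $k$, for a curve $\Gamma:[0,2]\to\R^{3,1}$.

\begin{theorem}
Let $\kappa=\kappa_n\ge0$ and $\kappa_n/n\to\rho\in[0,\infty]$. Then
\[
\max_{i,j}\|X(i,j)-x(i/n,j/n)\|\to0
\]
in probability, where $x$ is the Lipschitz solution of the Goursat problem
\begin{equation}
\rho\,x_{\xi\eta}=x_\eta-x_\xi,\qquad x(\xi,0)=\Gamma(\xi),\quad x(1,\eta)=\Gamma(1+\eta).
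\end{equation}
For $\rho=\infty$ the equation is understood as $x_{\xi\eta}=0$.
\end{theorem}

By (2.3) and (3.6) the mean of every edge is a convex combination of the $E_k$. So the functions $m=\E X$, interpolated to the unit square, are uniformly Lipschitz. Equation (3.8) can be written as
\[
(\kappa+2)(m_{12}-m_1-m_2+m)=(m_{12}-m_1)-(m_1-m).
\]
Hence every limit point of $m$ solves (7.1) in the sense of distributions. The solution is clearly unique for $\rho=0$ and $\rho=\infty$. For other $\rho$ the difference $y$ of two solutions obeys the homogeneous Volterra equation
\[
-\rho\,y(\xi,\eta)=\int_\xi^1y(\xi',\eta)\,d\xi'+\int_0^\eta y(\xi,\eta')\,d\eta' ,
\]
so it vanishes. Thus $m\to x$ uniformly.

To estimate the fluctuations we give the $\chi_k$ independent uniform phases, which does not change the law of the net. Let $\|A\|\le1$ and split the sum $\sum\Pi_a(l,m)\,\chi_m^*A\chi_l$ into its diagonal and off-diagonal parts. Averaging over the phases shows that the off-diagonal part has mean zero and second moment at most $(K/n)^2\tr\Pi_a^2\le2K^2/n$. By lemma A.1, applied to the diagonal matrix with entries $(n/K)\chi_l^*A\chi_l$, the diagonal part has variance at most $8K^2/n$. So $X-m\to0$ in probability at the points of any fixed finite grid. Since $X$ is monotone in $i$ and $j$ for the order of Hermitian matrices and $x$ is continuous, the convergence is uniform. This proves the theorem.

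\begin{corollary}
If $\kappa_n/n\to\infty$, the net tends to the translation surface $\Gamma(\xi)+\Gamma(1+\eta)-\Gamma(1)$, which is the classical string when $\Gamma$ is null. If $\kappa_n/n\to0$, in particular at any fixed rigidity, it collapses onto its boundary: $x=\Gamma(\xi+\eta)$.
\end{corollary}

\section{Absence of the area law}

We keep the boundary conditions of section 7 and ask what it costs to stretch the collapsed surface. Call a continuous map $x:[0,1]^2\to\R^{3,1}$ \emph{admissible} if it is nondecreasing in each variable and has the boundary values in (7.1). Every uniform limit of our nets is admissible. Let $Z(x,\delta)$ be the integral over the nets with $\|X(i,j)-x(i/n,j/n)\|<\delta$ for all $i,j$. This condition confines, in particular, all four sides of the net.

\begin{theorem}
For fixed $\kappa\ge0$, any admissible $x$ and any $\delta>0$ there is a constant $C$ such that, for all large $n$,
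\begin{equation}
e^{-Cn\log n}\le\left(\frac{2(\kappa+1)}{\pi}\right)^{n^2}Z(x,\delta)\le1 .
\end{equation}
So the free energy per face equals $\log(2(\kappa+1)/\pi)$ for every shape $x$.
\end{theorem}

The upper bound is (3.5). For the lower bound we construct a degenerate net close to $x$ in which all but $O(n)$ faces are reduced to points. We use the fact that either component of a given vector in $\C^2$ can be annihilated by a suitable $g(u)$ with $|u|\le1$.

\emph{Step 1. A coarse net.} Consider a $2\times2$ block of faces with four given spinors $\chi$ on its bottom and right sides. Let $P',P''\ge0$ and $P'+P''=\sum\chi_k\chi_k^*$. We claim that the four variables $u$ can be chosen so that the left side of the block has increment $P'$ and the top side has increment $P''$.

Choose four spinors $\chi'$, the first two of which give $P'$ and the last two $P''$. Then $\chi'=T\chi$ for some $T\in U(4)$. It is enough that the matrix $U=g_2g_3g_1g_2$ of the block map the plane $T^{-1}\operatorname{span}(e_1,e_2)$ onto $\operatorname{span}(e_1,e_2)$, for then $UT^{-1}$ is block diagonal. This plane contains a nonzero vector with fourth component zero. The first two matrices applied, $g_2$ and $g_1$, bring it to a multiple of $e_1$. The matrices $g_3$ and $g_2$ then bring the orthogonal vector of the plane to a multiple of $e_2$. This proves the claim.

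Fix $J$ so large that $\tr x$ varies by less than $\delta/4$ on each square of side $1/J$. Apply the claim block after block. One obtains a $2J\times2J$ net, possibly degenerate, whose vertex $(2a,2b)$ is $x(a/J,b/J)$. Any pairs of spinors representing the increments of $x$ may be prescribed on its bottom and right sides.

\emph{Step 2. Embedding into the fine lattice.} Divide the columns of faces $1,\dots,n-2$ into $J$ consecutive groups of nearly equal size, and mark the two leftmost columns of each group. Divide the rows $3,\dots,n$ in the same way, and mark the two top rows of each group.

Replace the spinors $\chi$ on $\gamma_0$ by spinors $\chi^\circ$ with two properties. They vanish on the marked rows and columns, on the rows $1,2$ and on the columns $n-1,n$. On each group the sum of $\chi^\circ_k\chi^{\circ*}_k$ is exactly the corresponding increment $P$ of $\Gamma$. This can be done with $\|\chi-\chi^\circ\|\to0$ in the norm of $\ell^2$. Indeed, setting $4J+4$ spinors to zero is a change of size $O(n^{-1/2})$. The other spinors of a group form a matrix $P_n^{1/2}O$, where $O$ has two orthonormal rows and $P_n\to P$, and we replace it by $P^{1/2}O$.

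Now go through a group of columns from right to left, choosing the variables $u^\circ_f$ as follows.
\begin{itemize}
\item In row 1, at each unmarked column, annihilate the first component of the top spinor. Take $u=1$ at the right marked column and $u=0$ at the left one.
\item In row 2, at each unmarked column, both incoming spinors have first component zero, so the top spinor can be annihilated entirely. Take $u=0$ at the right marked column and $u=1$ at the left one.
\end{itemize}
Both rows enter and leave the group with zero spinors, and the whole increment $P$ is now carried by the two marked columns. The columns $n$ and $n-1$ do the same for the groups of rows, going upwards.

In the rest of the lattice we use the variables of step 1 where a marked row meets a marked column, and $u=0$ where a marked row or column meets an unmarked one. We have now prescribed $u^\circ_f$ on at most $(4J+4)n$ faces. Every other face receives two zero spinors, so the value of $u$ there has no effect.

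Start the resulting net $X^\circ$ at $x(0,0)$. At the corners of the groups it takes the values $x(a/J,b/J)$. By monotonicity it lies within $\delta/2$ of $x$ for large $n$.

\emph{Step 3. Perturbation.} Require that $\|g(u_f)-g(u^\circ_f)\|\le n^{-2}$ on the prescribed faces, and leave the other $u_f$ free. With $u=e^{i\omega}\sin\theta$ the matrix $g$ is Lipschitz in $(\theta,\omega)$, and $\nu_\kappa$ has a density proportional to $\cos^{2\kappa+1}\theta\,\sin\theta$. So each requirement has probability at least a fixed negative power of $n$. By theorem 3.2 all of them hold with probability at least $e^{-Cn\log n}$.

On this event compare the spinors of $X$ and of $X^\circ$ along a path. Flipping a free face does not change their $\ell^2$ distance, since $g(u_f)$ is unitary and the spinors of $X^\circ$ vanish there. Flipping a prescribed face increases it by at most $n^{-2}\|\chi^\circ\|$. So on every path the distance is at most $\|\chi-\chi^\circ\|+O(1/n)$. As $\|\chi\|$ is bounded, $X-X^\circ$ tends to zero uniformly. The lower bound in (8.1) follows.

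\appendix
\section*{Appendix. A variance estimate}
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{lemma}{0}
\setcounter{corollary}{0}

\begin{lemma}
Let $\kappa\ge0$ and let $G$ be a fixed Hermitian matrix of order $M+N$ with $\|G\|\le1$. For a vertex $b$ put $f_k=\E\,\Pi_b(k,k)$. Then
\[
\Var\sum_{l,m}G_{lm}\Pi_b(l,m)\le16\sum_kf_k(1-f_k).
\]
\end{lemma}

Pass from $\gamma_0$ to a path through $b$ by $R$ flips. Let $U_j$ be the unitary matrix after $j$ flips, and let $d^{(j)}$ be the diagonal of $U_jGU_j^*$. The sum in question is $f^{(R)}\cdot d^{(R)}$, where $f^{(R)}$ is the indicator of $\{1,\dots,t(b)\}$.

Suppose that the $j$-th flip acts at the places $k,k+1$. By (3.6) the conditional mean of $d^{(j)}$ is $T_jd^{(j-1)}$, where $T_j$ acts at these places by the matrix $\left(\begin{smallmatrix}q&1-q\\1-q&q\end{smallmatrix}\right)$. Put $f^{(j-1)}=T_jf^{(j)}$. Then $f^{(j)}\cdot d^{(j)}$ is a martingale, and taking $G$ diagonal shows that $f^{(0)}=f$.

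A flip preserves $d_k+d_{k+1}$, and by (2.3) one has $|d^{(j)}_k-d^{(j-1)}_{k+1}|\le4|u|$. So the $j$-th increment of the martingale has variance at most $16q\,\Delta_j^2$, where $\Delta_j=f^{(j)}_k-f^{(j)}_{k+1}$. On the other hand,
\[
|f^{(j)}|^2-|f^{(j-1)}|^2=2q(1-q)\,\Delta_j^2 .
\]
The left sides add up to $t(b)-\sum f_k^2=\sum f_k(1-f_k)$. Since $q\le1/2$, the lemma follows.

\begin{corollary}
For $\kappa\ge0$ and any two vertices, $\Var V_{ab}\le64\,\E V_{ab}$.
\end{corollary}

It is enough to take $a=(M,0)$ and $b=(0,N)$. Then $V_{ab}=M+N-2\sum_{k\le M}\Pi_b(k,k)$, and the lemma applies with $G=\Pi_a$. It remains to note that
\[
\sum_kf_k(1-f_k)\le\sum_{k\le M}(1-f_k)+\sum_{k>M}f_k=\E V_{ab}.
\]

\bigskip
\centerline{\textbf{REFERENCES}}

\begin{enumerate}
\item F.C. Marques and A. Neves, \textit{Min-max theory and the Willmore conjecture}, Ann. of Math. 179:683-782, (2014).
\item R. Ni and P. Wang, \textit{The Willmore conjecture for 2-tori in the $n$-sphere}, arXiv:2612.14351, (2026).
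\item A.M. Polyakov, \textit{Fine structure of strings}, Nucl. Phys. B 268:406-412, (1986).
\item H. Kleinert, \textit{The membrane properties of condensing strings}, Phys. Lett. B 174:335-338, (1986).
\item L. Peliti and S. Leibler, \textit{Effects of thermal fluctuations on systems with small surface tension}, Phys. Rev. Lett. 54:1690-1693, (1985).
\item J. Ambj{\o}rn, B. Durhuus and T. Jonsson, \textit{Quantum Geometry}, Cambridge Univ. Press, Cambridge, 1997.
\item B.G. Konopelchenko, \textit{Induced surfaces and their integrable dynamics}, Stud. Appl. Math. 96:9-51, (1996).
\item B.G. Konopelchenko and G. Landolfi, \textit{Induced surfaces and their integrable dynamics. II. Generalized Weierstrass representations in 4D spaces and deformations via DS hierarchy}, Stud. Appl. Math. 104:129-169, (2000).
\item B.G. Konopelchenko and G. Landolfi, \textit{Quantum effects for extrinsic geometry of strings via the generalized Weierstrass representation}, Phys. Lett. B 444:299-308, (1998).
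\item D.V. Zakharov, \textit{Weierstrass representation for discrete isotropic surfaces in $\R^{2,1}$, $\R^{3,1}$, and $\R^{2,2}$}, Funct. Anal. Appl. 45:25-32, (2011).
\item A.I. Bobenko, \textit{A conformal energy for simplicial surfaces}, in: \textit{Combinatorial and Computational Geometry}, MSRI Publ. 52, Cambridge Univ. Press, 2005.
\item A.B. Zamolodchikov, \textit{``Fishing-net'' diagrams as a completely integrable system}, Phys. Lett. B 97:63-66, (1980).
\item L. Ferro, T. {\L}ukowski, C. Meneghelli, J. Plefka and M. Staudacher, \textit{Harmonic R-matrices for scattering amplitudes and spectral regularization}, Phys. Rev. Lett. 110:121602, (2013).
\item C. Kipnis, C. Marchioro and E. Presutti, \textit{Heat flow in an exactly solvable model}, J. Stat. Phys. 27:65-74, (1982).
\item M. Bal\'azs, F. Rassoul-Agha and T. Sepp\"al\"ainen, \textit{The random average process and random walk in a space-time random environment in one dimension}, Commun. Math. Phys. 266:499-545, (2006).
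\item A. Borodin and V. Gorin, \textit{A stochastic telegraph equation from the six-vertex model}, Ann. Probab. 47:4137-4194, (2019).
\item S.G. Gindikin and F.I. Karpelevich, \textit{Plancherel measure for symmetric Riemannian spaces of non-positive curvature}, Dokl. Akad. Nauk SSSR 145:252-255, (1962).
\item S. Goldstein, \textit{On diffusion by discontinuous movements, and on the telegraph equation}, Quart. J. Mech. Appl. Math. 4:129-156, (1951).
\end{enumerate}

\end{document}
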